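\documentclass[12pt,reqno]{amsart}
\usepackage{mathrsfs,amssymb}
\usepackage[breaklinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\B}{\mathfrak B}
\newcommand{\En}{\mathcal E}
\newcommand{\eqdef}{\stackrel{\mathrm{def}}{=}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Metric Markov cotype from midpoints]{Metric Markov cotype from a midpoint inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A one-page proof is given of the theorem of Mendel and Naor that
barycentric metric spaces have metric Markov cotype. The required points
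are obtained by minimizing an average of powers of distances, and no
martingales are involved. Barycenters are needed only for pairs of points.
As a result, the Wasserstein continuity assumption of the original theorem
is shown to be superfluous.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a short proof of the main theorem
of~\cite{MN13}, in which Mendel and Naor established that barycentric
metric spaces have {\em metric Markov cotype}. This invariant originates in
Ball's work~\cite{Ball} on Lipschitz extension, and it is also the
hypothesis behind the nonlinear spectral calculus of~\cite{MN14}. The
argument below assumes less than that of~\cite{MN13} and yields a bound
with one parameter fewer. We begin with the relevant definitions.

\subsection{Metric Markov cotype}

A stochastic matrix $A=(a_{ij})\in M_n(\R)$ is reversible relative to a
probability vector $\pi\in[0,1]^n$ if $\pi_ia_{ij}=\pi_ja_{ji}$ for all
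$i,j$. This implies that $\pi A=\pi$. The notation $\lesssim$ indicates an
inequality that holds up to a universal constant factor.

\begin{definition}[metric Markov cotype $p$, \cite{MN13,MN14}]
For a metric space $(X,d)$ and $p\in[1,\infty)$, let $N_p(X)$ be the
infimum of those $N\in(0,\infty)$ with the following property. Whenever
$n,t\in\N$, a stochastic matrix $A\in M_n(\R)$ is reversible relative to
$\pi$, and $x_1,\ldots,x_n\in X$, one can find $y_1,\ldots,y_n\in X$ with
\begin{multline}\label{eq:cotype}
\sum_{i=1}^n\pi_id(x_i,y_i)^p+t\sum_{i,j=1}^n\pi_ia_{ij}d(y_i,y_j)^p\\
\le N^p\sum_{i,j=1}^n\pi_i\Big(\frac1t\sum_{s=1}^tA^s\Big)_{ij}d(x_i,x_j)^p.
\end{multline}
If $N_p(X)<\infty$, then $X$ has metric Markov cotype $p$.
\end{definition}

\subsection{Barycenters and midpoints}

Fix $p,K,\Gamma\in[1,\infty)$. Let $\B$ be a map that assigns a point of
$X$ to each finitely supported probability measure on $X$, with
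$\B(\delta_z)=z$ for all $z\in X$. In the terminology of~\cite{MN13}, such
a map makes $X$ {\em $p$-barycentric with constant $K$} if every $\mu$ and
every $z\in X$ satisfy
\begin{equation}\label{eq:bary}
d(z,\B(\mu))^p+\frac1{K^p}\int_Xd(\B(\mu),w)^p\,d\mu(w)
\le\int_Xd(z,w)^p\,d\mu(w).
\end{equation}
It makes $X$ {\em $W_p$ barycentric with constant $\Gamma$} if it is
$\Gamma$-Lipschitz with respect to the Wasserstein $p$ metric.
Theorem~1.5 of~\cite{MN13} asserts that if $\B$ has both properties, then
$N_p(X)\lesssim\Gamma K$. We will use only the following two-point
condition.

\begin{definition}[$p$-convex midpoints]
A metric space $(X,d)$ has $p$-convex midpoints with constant $K$ if for
every $u,v\in X$ there is $m\in X$ such that
\begin{equation}\label{eq:mid}
\forall\,z\in X,\qquad
d(z,m)^p+\frac{d(u,v)^p}{(2K)^p}\le\frac{d(z,u)^p+d(z,v)^p}{2}.
\end{equation}
\end{definition}

This is the inequality that defines $p$-uniformly convex Banach
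spaces~\cite{BCL} and geodesic spaces~\cite{Oht07,NS11}, except that $m$ is
not required to lie on a geodesic. When $p=2$ and $K=1$ it is the $CAT(0)$
inequality.

Every space that is $p$-barycentric with constant $K$ has $p$-convex
midpoints with constant $K$. Indeed, apply~\eqref{eq:bary} to
$\mu=\frac12(\delta_u+\delta_v)$ and put $m=\B(\mu)$. Then~\eqref{eq:mid}
follows because, by convexity and the triangle inequality,
$$
\frac{d(m,u)^p+d(m,v)^p}{2}\ge\Big(\frac{d(u,v)}{2}\Big)^p.
$$

\subsection{Metric Markov cotype for spaces with convex midpoints}

The following theorem is proved in Section~\ref{sec:proof}.

\begin{theorem}\label{thm:main}
Fix $p,K\in[1,\infty)$. If a metric space $(X,d)$ has $p$-convex midpoints
with constant $K$, and in particular if it is $p$-barycentric with constant
$K$, then
$$
N_p(X)\le 10K.
$$
\end{theorem}

Since $\Gamma\ge1$, Theorem~\ref{thm:main} contains~\cite[Thm.~1.5]{MN13}.
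It also applies directly to $p$-uniformly convex Banach spaces and geodesic
spaces, with no need to pass first from~\eqref{eq:mid} to~\eqref{eq:bary}.
That passage is made for Banach spaces in~\cite[Lem.~3.1]{Ball}
and~\cite[Lem.~6.5]{MN14}, and for geodesic spaces, under additional
assumptions, in~\cite{Gie24}. The factor $10$ has not been optimized; the
proof in~\cite{MN13} gives $N_p(X)^p\le(4\Gamma K)^p+1$, which is
numerically smaller when $\Gamma$ is close to $1$.

The proof in~\cite{MN13} extends the Banach space argument of~\cite{MN14}.
It iterates barycenters along the trajectories of the Markov chain to
produce $X$-valued martingales, and proves for them a version of Pisier's
inequality~\cite{Pis75}. The resulting points are then averaged over time,
which is where the $W_p$ assumption enters, and finally $A^t$ is compared
with the Ces\`aro average. The recent proof that
$N_2(\ell_1)<\infty$~\cite{OAI26} (a result also announced by Mendel and
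Naor in~\cite{Nao26}, and one that is not covered by
Theorem~\ref{thm:main}) likewise uses a martingale, followed by a comparison
of time scales.

Here we average over time first and take only one mean: $y_i$ is an almost
minimizer of $\f_i(z)=\sum_kH_{ik}d(z,x_k)^p$, where $H$ is the average of
the powers of $A$ with Fej\'er's triangular weights. By~\eqref{eq:mid}, the
difference $\f_j(y_i)-\f_j(y_j)$ controls $d(y_i,y_j)^p$. The average of
these differences over one step of the chain is linear in $AH-H$, and this
matrix is exactly a multiple of the Ces\`aro average minus the identity.

The ingredients have precedents. Smoothing by a kernel that satisfies an
identity of this kind goes back to Ball~\cite{Ball}, who used linear
averages against the Green's matrix in Banach spaces; see
Section~\ref{sec:ball}. The growth of a uniformly convex function away from
its minimum is the standard variance inequality; see e.g.~\cite{Stu03,NS11}.
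Centers of mass along random walks were used to estimate energies of maps by
Naor and Silberman~\cite{NS11} and by Izeki, Kondo and
Nayatani~\cite{IKN12}, in the study of fixed point properties. For the
different invariant of metric cotype, Eskenazis, Mendel and
Naor~\cite{EMN19} showed, using martingales, that~\eqref{eq:bary} alone
suffices. The contribution of this note is the observation that the variance
inequality for one suitable kernel already gives~\eqref{eq:cotype}.

\subsection{Spectral calculus and Lipschitz extension}

Two applications in~\cite{MN13} improve as a result. For a symmetric
stochastic matrix $A\in M_n(\R)$, let $\gamma_+(A,d^p)$ be the infimum of
those $\gamma\in(0,\infty]$ such that
$\frac1n\sum_{i,j}d(u_i,v_j)^p\le\gamma\sum_{i,j}a_{ij}d(u_i,v_j)^p$ for all
$u,v\in X^n$. By~\cite{MN14} (see~\cite[Thm.~1.7]{MN13}), there is a
universal constant $\kappa$ such that~\eqref{eq:calculus} below holds in
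every metric space if $10K$ is replaced by $N_p(X)$. We therefore obtain
\cite[Thm.~1.8]{MN13} without its $W_p$ assumption.

\begin{corollary}
If $(X,d)$ has $p$-convex midpoints with constant $K$, then every symmetric
stochastic matrix $A$ and every $t\in\N$ satisfy
\begin{equation}\label{eq:calculus}
\gamma_+\Big(\frac1t\sum_{s=1}^tA^s,d^p\Big)
\le(10\kappa K)^p\max\Big\{1,\frac{\gamma_+(A,d^p)}{t}\Big\}.
\end{equation}
\end{corollary}

Similarly, using Theorem~\ref{thm:main} in place of~\cite[Thm.~1.5]{MN13}
reduces the factor $\Gamma^2K$ in the Lipschitz extension estimate
of~\cite[Cor.~1.12]{MN13} to $\Gamma K$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Fix $n,t,\pi,A$ and $x=(x_1,\ldots,x_n)\in X^n$ as in~\eqref{eq:cotype}.
For $M\in M_n(\R)$ and $u,v\in X^n$ write
$$
\En_M(u,v)\eqdef\sum_{i,k=1}^n\pi_iM_{ik}d(u_i,v_k)^p.
$$
This quantity is linear in $M$ and nondecreasing in its entries. Denote the
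identity matrix by $I$, and set
$$
C\eqdef\frac1t\sum_{s=1}^tA^s,\qquad
H\eqdef\frac{2}{t(t+1)}\sum_{s=0}^{t-1}(t-s)A^s,\qquad
R\eqdef\En_C(x,x).
$$
Both $C$ and $H$ are stochastic. Comparing the coefficients of each power of
$A$ gives
\begin{equation}\label{eq:H}
AH-H=\frac{2}{t+1}(C-I)
\qquad\text{and}\qquad H\le I+2C\ \text{ entrywise}.
\end{equation}
Given $N>10K$, we must find $y\in X^n$ with
$\En_I(y,x)+t\En_A(y,y)\le N^pR$. If $R=0$ then $y=x$ works, because
$A\le tC$ entrywise. So assume that $R>0$.

Fix $\e>0$. For each $i$ define $\f_i:X\to[0,\infty)$ and choose $y_i\in X$
so that
$$
\f_i(z)\eqdef\sum_{k=1}^nH_{ik}d(z,x_k)^p,\qquad
\f_i(y_i)\le\min\Big\{\f_i(x_i),\ \inf_X\f_i+\e\Big\}.
$$
(Take any $\e$-minimizer of $\f_i$, and replace it by $x_i$ if $x_i$ does
better.)

Given $i$ and $j$, let $m$ be as in~\eqref{eq:mid} for $u=y_i$ and $v=y_j$.
Apply~\eqref{eq:mid} with $z=x_k$ and average over $k$ with the weights
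$H_{jk}$. Since $\f_j(m)\ge\f_j(y_j)-\e$, the result is
$$
\frac{2}{(2K)^p}d(y_i,y_j)^p\le\f_j(y_i)+\f_j(y_j)-2\f_j(m)
\le\f_j(y_i)-\f_j(y_j)+2\e.
$$
Multiply this by $\pi_ia_{ij}$ and sum over $i,j$. The terms $\f_j(y_i)$
contribute $\En_{AH}(y,x)$ and, because $\pi A=\pi$, the terms $\f_j(y_j)$
contribute $\En_H(y,x)$. Thus
$$
\frac{2}{(2K)^p}\En_A(y,y)\le\En_{AH-H}(y,x)+2\e
\stackrel{\eqref{eq:H}}{=}\frac{2}{t+1}\big(\En_C(y,x)-\En_I(y,x)\big)+2\e,
$$
which rearranges to
\begin{equation}\label{eq:key}
\En_I(y,x)+\frac{t+1}{(2K)^p}\En_A(y,y)\le\En_C(y,x)+(t+1)\e.
\end{equation}

It remains to bound $\En_C(y,x)$, for which the triangle inequality
suffices. Averaging
$d(y_i,x_i)^p\le2^{p-1}\big(d(y_i,x_k)^p+d(x_i,x_k)^p\big)$ with the weights
$H_{ik}$ shows that
$d(y_i,x_i)^p\le2^{p-1}\big(\f_i(y_i)+\f_i(x_i)\big)\le2^p\f_i(x_i)$. Since
$\En_I(x,x)=0$, it follows that
$$
\En_I(y,x)\le2^p\En_H(x,x)\stackrel{\eqref{eq:H}}{\le}2^{p+1}R.
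$$
Next, averaging
$d(y_i,x_k)^p\le2^{p-1}\big(d(y_i,x_i)^p+d(x_i,x_k)^p\big)$ with the weights
$\pi_iC_{ik}$ gives
\begin{equation}\label{eq:triangle}
\En_C(y,x)\le2^{p-1}\big(\En_I(y,x)+R\big)\le(4^p+2^{p-1})R\le5^pR,
\end{equation}
where the last step holds because
$(\frac45)^p+\frac12(\frac25)^p\le\frac45+\frac15$. As $2K\ge1$, we conclude
from~\eqref{eq:key} and~\eqref{eq:triangle} that
$$
\En_I(y,x)+t\En_A(y,y)\le(10K)^pR+(2K)^p(t+1)\e.
$$
The right hand side is at most $N^pR$ if $\e$ is small enough.\qed

\section{Comparison with Ball's formulation}\label{sec:ball}

This section is not needed for Theorem~\ref{thm:main}; it serves to explain
the choice of $H$. In Ball's version of~\eqref{eq:cotype}
(see~\cite{Ball} and~\cite[Sec.~7]{MN13}), the factor $t$ on the left is
replaced by $t-1$, and the Ces\`aro average is replaced by the Green's
matrix
$$
G\eqdef\frac1t\sum_{s=0}^\infty\Big(1-\frac1t\Big)^sA^s.
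$$
This matrix is stochastic and satisfies
\begin{equation}\label{eq:G}
(t-1)(AG-G)=G-I.
\end{equation}
In general $G$ is not dominated entrywise by a universal multiple of $I+C$,
so a return from $G$ to $C$ requires a separate comparison such
as~\cite[Lem.~7.1]{MN13}. The matrix $H$ satisfies an analogue
of~\eqref{eq:G} and is dominated in this way, which is the content
of~\eqref{eq:H}.

If one is content with Ball's formulation and $K=1$, as for Hadamard spaces,
then the same computation involves no loss.

\begin{proposition}
Suppose that $(X,d)$ is $p$-barycentric with constant $1$. In the notation
of Section~\ref{sec:proof}, the points
$y_i=\B\big(\sum_kG_{ik}\delta_{x_k}\big)$ satisfy
$$
2\En_I(y,x)+(t-1)\En_A(y,y)\le\En_G(x,x).
$$
Equality holds if $X$ is a Hilbert space, $p=2$, and $\B$ is the usual mean.
\end{proposition}

\begin{proof}
Put $\psi_j(z)=\sum_kG_{jk}d(z,x_k)^p$. Then~\eqref{eq:bary} reads
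$d(z,y_j)^p\le\psi_j(z)-\psi_j(y_j)$. Taking $z=y_i$, averaging with the
weights $\pi_ia_{ij}$, and using~\eqref{eq:G}, we get
$$
(t-1)\En_A(y,y)\le\En_G(y,x)-\En_I(y,x).
$$
Taking $z=x_j$ and averaging with the weights $\pi_j$, we get
$$
\En_I(y,x)\le\En_G(x,x)-\En_G(y,x).
$$
The sum of these two estimates is the desired inequality. In the Hilbertian
case~\eqref{eq:bary} is an identity, and hence so are both estimates.
\end{proof}

\end{document}
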